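\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\dd{\partial}
\def\tr{{\rm tr}\,}
\def\ep{\epsilon}
\def\calL{{\cal L}}
\def\sla#1{\not\!#1}
\def\head#1{\bigskip\leftline{\bf #1}\nobreak}
\def\thm#1{\vskip 5pt\noindent{\bf [Theorem #1]~}}

\begin{document}

\begin{center}
{\Large \bf The First Ultraviolet Divergence of the Higgs Boson Mass}\\[4pt]
{\Large \bf in Gauge-Higgs Unification}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For any gauge group, the Higgs potential of gauge-Higgs unification on
$M^4\times T^n$ is shown to be ultraviolet finite through three loops for odd $n$
and through two loops for even $n$. In massless QED these bounds are sharp for
$n=1$ and for every even $n$, whatever the number of flavors. For $n=1,2$ the complete
first divergence of the potential and of the physical Higgs boson mass is obtained in
closed form. For each remaining $n$, all-order finiteness fails for all but finitely
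many flavor numbers. A gauge independent proof of a four-loop divergence is given
in an $SU(N)$ theory on $M^4\times S^1$.
\end{abstract}

In gauge-Higgs unification the Higgs field is the fluctuation of an Aharonov-Bohm (AB)
phase $\theta$ around a compact dimension.\cite{YH1} No local gauge invariant operator
can give it a mass, and its one-loop potential is finite. Since the underlying theory
is not renormalizable, one needs to know through which order the Higgs mass is
predicted by the gauge coupling and the size of the extra dimensions alone.

Hosotani argued that in QED on $M^4\times T^n$ the $\theta$-dependent part of the
effective potential $V(\theta)$ is finite in every order and for every $n$, and
conjectured the same for non-Abelian theories in five dimensions.\cite{YH2}
Two-loop finiteness on $M^4\times S^1$ has been verified in QED \cite{MY,HMTY} and in
$SU(N)$ theory.\cite{HSY} The argument of ref.\ \cite{YH2}, however, controls only the
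overall degree of divergence. It proceeds by differentiating in $\theta$, and the
derivatives may all act on lines outside a divergent subgraph.

Hisano, Shoji and Yamada observed that a four-fermion counterterm contributes to $V$
when its legs are closed.\cite{HSY} They found such a contribution at three loops in
six-dimensional $SU(N)$ theory. It vanishes in QED, and they left that case open.
Yamada then evaluated the two-loop four-fermion graphs in five dimensions. He found
that their counterterms contribute at four loops for $SU(2)$ and $U(1)$, and concluded
that all-order finiteness fails on $M^4\times S^1$.\cite{Yamada} This is the closest
earlier work, and we use the same mechanism.

These results do not yet determine the divergence. The counterterms of the gauge boson
self-energy and of the vertex enter at the same order, and in QED they have the same
$\theta$-dependence as the four-fermion terms. Moreover, in five-dimensional QED that
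dependence can be removed from $V$ by redefining $\theta$, so a divergence of the
physical mass has to be established separately.

In this paper we include all counterterms. We prove three-loop finiteness in odd
dimensions, and compute the full four-loop pole of the potential and of the physical
Higgs mass in five-dimensional QED. We show that QED diverges at three loops in six
dimensions and in every higher even dimension, and that the theorem of
ref.\ \cite{YH2} has counterexamples for every $n$. The only loop results taken from
the literature are the photon self-energy and the fermion form factor, which are
quoted in section 3.

\head{1. AB phases and winding propagators}

We use Euclidean signature and dimensional regularization, $D=4+n-2\ep$.
By QED we mean
\begin{equation}
\calL=\frac14F_{MN}F_{MN}+\sum_{f=1}^{N_f}\bar\psi_f\gamma_M(\dd_M-ieA_M)\psi_f ,
\label{QED}
\end{equation}
with all fields periodic on $n$ circles of length $L$. The $\gamma_M$ are hermitian and
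$\tr 1=d=2^{2+[n/2]}$. The AB phases are $\theta_a=eLA_a$. The potential $V(\theta)$ is
the energy per unit $(3+n)$-dimensional volume, computed from one-particle irreducible
(1PI) vacuum graphs. Values of $\theta$ at which a charged mode is massless are excluded.

After the background is gauged into the boundary condition, the fermion propagator is
a sum over windings, as in ref.\ \cite{HSY}:
\begin{equation}
S=-\sla{\dd}\,(G_0+G_w),\qquad
G_w(x)=\sum_{m\in{\bf Z}^n\setminus 0}e^{im\cdot\theta}G_0(x+mL).
\label{winding}
\end{equation}
Here $G_0$ is the massless scalar propagator in ${\bf R}^D$. Since $G_w$ is harmonic
near $x=0$, the tensors
\begin{equation}
t^{(r)}_{M_1\cdots M_r}(\theta)=\dd_{M_1}\cdots\dd_{M_r}G_w(0)
\end{equation}
are finite, symmetric and traceless.

We shall need a test for $\theta$-dependence. Near $\theta=0$ only the lowest
Kaluza-Klein mode is non-analytic in $\mu=\theta/L$. At four-dimensional distance $\rho$
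and compact separation $y$, it contributes
$e^{-i\mu\cdot y}|\mu|K_1(|\mu|\rho)/(4\pi^2\rho L^n)$ to $G_0+G_w$. Hence
\begin{equation}
t^{(r)}=i^rP^{(r)}(\mu)\ln|\mu|+\hbox{analytic}.
\label{logtest}
\end{equation}
$P^{(r)}$ is a real polynomial tensor. It is nonzero, because its component along
$\mu$ is $(-1)^r|\mu|^{r+2}/(8\pi^2L^n)$. Different powers of $\ln|\mu|$ cannot cancel.
A polynomial in the $t^{(r)}$ therefore depends on $\theta$ if its part of highest
(positive) degree is nonzero at $t^{(r)}=i^rP^{(r)}$.

The current of one flavor is $j_M=\langle\bar\psi\gamma_M\psi\rangle=d\,t^{(1)}_M$.
It is related to the one-loop potential by $N_fj_a=iL\,\dd V_1/\dd\theta_a$. For $n=1$,
\begin{equation}
V_1=\frac{3N_f}{\pi^2L^5}\sum_{m\ge1}\frac{\cos m\theta}{m^5},\qquad
j^2=-\frac{9}{\pi^4L^8}\Big(\sum_{m\ge1}\frac{\sin m\theta}{m^4}\Big)^2 .
\label{oneloop}
\end{equation}

Let $\gamma_A$ denote a product of $|A|$ distinct $\gamma$ matrices in increasing order.
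Define $J_M=\sum_f\bar\psi_f\gamma_M\psi_f$ and
$O_r=\sum_{|A|=r}(\sum_f\bar\psi_f\gamma_A\psi_f)^2$. Counting the sets $A$ which do and
do not contain $M$ gives $\sum_{|A|=r}\gamma_A\gamma_M\gamma_A=\eta_r\gamma_M$, where
\begin{equation}
\eta_r=(-1)^{r(r+1)/2}\left[\binom{D-1}{r}-\binom{D-1}{r-1}\right].
\end{equation}
With $S(0)=-\sla{j}/d$, the direct and exchange contractions are
\begin{equation}
\langle O_r\rangle=\Big(N_f^2\,\delta_{r1}-\frac{N_f\,\eta_r}{d}\Big)j^2 .
\label{wick}
\end{equation}
In five dimensions $(\eta_1,\eta_3,\eta_5)=(-3,-2,1)$. In six dimensions
$(\eta_1,\eta_3)=(-4,0)$.

\head{2. Perturbation theory}

In this section the gauge group and the representations of the Dirac fermions are
arbitrary. We use the background Feynman gauge.

Neutral zero modes produce infrared logarithms from three loops on, such as
$m_H^4\ln m_H^2$. To separate these from ultraviolet (UV) poles, we switch off the
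internal propagators of those modes smoothly below a momentum $\lambda$. ``Finite''
means free of poles at fixed $\lambda$. Residues are quoted in the limit $\lambda\to0$.

Near coincident points each propagator is its ${\bf R}^D$ counterpart plus a smooth
function. When the vertices of a subgraph approach one another, the smooth parts act
as external fields. All UV poles are therefore canceled by the counterterms of the
uncompactified theory, as is standard at finite temperature.\cite{Collins}
The pole of $V$ is minus that of the vacuum graphs containing counterterms.
Three facts restrict these graphs.

(i) For odd $n$ there are no counterterms of odd loop order. The overall pole of an
$\ell$-loop graph is found by expanding the integrand in external momenta and masses,
and keeping the term of degree $-\ell(4+n)$ in the loop momenta. For odd $\ell n$ this
term changes sign when all loop momenta are reversed, so it integrates to zero. By
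induction the same applies to the graphs which subtract subdivergences, since their
counterterms replace an even number of loops.

(ii) The counterterm without legs is independent of $\theta$.

(iii) One-loop vacuum graphs with counterterm insertions are independent of $\theta$.
Indeed the two-point counterterms of fermions, gauge bosons and ghosts are $\sla{p}$,
$p^2\delta_{MN}-p_Mp_N$ and $p^2$, each multiplied by a polynomial in $p^2$. They cancel
the propagators in the trace. The sum-integral of a polynomial vanishes, and the infrared
cutoff adds only a constant. For a massive fermion the counterterm is divisible by
$i\!\sla{p}+m$ up to a constant remainder, which is the mass renormalization.

A $\theta$-dependent pole thus requires a counterterm inside a graph with at least two
further loops. The first counterterms have one loop for even $n$ and two loops for
odd $n$. We arrive at the following.

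\thm{1} In gauge theory with Dirac fermions on $M^4\times T^n$, the $\theta$-dependent
part of $V$ is finite through two loops for even $n$ and through three loops for odd $n$.
If the fermions are massive, this holds after their masses are renormalized.
\vskip 5pt

From now on the fermions are massless. Let $\calL_\infty$ be minus the first
counterterm Lagrangian. At the order following those in Theorem 1,
\begin{equation}
V\big|_{\rm pole}=\langle\calL_\infty\rangle ,
\label{master}
\end{equation}
where the right side consists of two-loop 1PI graphs. Here and below
$\theta$-independent terms are dropped. Operators containing a factor $\sla{D}\psi$ or its
conjugate do not contribute.\cite{Politzer} In any gauge field their contraction is a
derivative of a delta function at zero separation, which vanishes.

\head{3. Counterterms of five-dimensional QED}

For $n=1$ and $n=2$, $\calL_\infty$ consists of gauge invariant operators of dimension six
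in four-dimensional counting. Each fermion bilinear has an odd number of $\gamma$
matrices. Put $E_N=\dd_MF_{MN}$. The only purely photonic operator is $E_NE_N$.
The operators with one bilinear are spanned by $\sla{D}^3$, $\sla{D}D^2$, $D^2\!\sla{D}$ and
$[D_M,[D_M,\sla{D}]]\propto\ \sla{E}$, of which the first three can be dropped. Thus for $n=1$
\begin{equation}
\calL_\infty=-\frac a2E_NE_N+ieb\,E_NJ_N+\frac{\kappa e^6}{2}(c_1O_1+c_3O_3+c_5O_5),
\qquad \kappa=\frac1{3072\pi^4\ep}.
\label{Linf}
\end{equation}
Write the transverse photon propagator as $1/[Q^2(1-\Pi)]$ and the on-shell vertex as
$F\gamma_M$. Then $aQ^2$ and $bQ^2$ are the poles of $\Pi$ and $F$.

One-loop subgraphs have no poles in five dimensions. We may therefore expand in external
momenta and cut off only the last integration in the infrared.\cite{Vlad}
Let $\int_k=\int d^Dk/(2\pi)^D$, $k_1+k_2+k_3=0$ and $(x,y,z)=(k_1^2,k_2^2,k_3^2)$.
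The massless one-loop formula, followed by $\int^\infty dk\,k^{-1-4\ep}\to1/4\ep$, gives
for $\nu_1+\nu_2+\nu_3=5$
\begin{equation}
\int_{k_1}\!\int_{k_2}\frac1{x^{\nu_1}y^{\nu_2}z^{\nu_3}}\to
\frac1{2\ep(4\pi)^5\Gamma(\frac52)}\prod_i\frac{\Gamma(\frac52-\nu_i)}{\Gamma(\nu_i)}
=\begin{cases}\kappa&\{\nu_i\}=\{1,2,2\},\\
-\kappa/2&\{\nu_i\}=\{3,1,1\},\\ 0&\hbox{some }\nu_i\le0.\end{cases}
\label{rule}
\end{equation}
The arrow denotes the pole part. In particular the bubble
$B(k)=\int_l[l^2(l+k)^2]^{-1}$ satisfies $\int_kB(k)/k^6\to-\kappa/2$.

\medskip\noindent{\it Self-energy and vertex.}
With $p^2=p'^2=0$ and $Q=p-p'$, define
\[
I_3=\frac1{Q^2}\int_k\frac{B(k)}{(k+Q)^2},\qquad
I_4=\int_k\frac{B(k)}{(k+p)^2(k+p')^2}.
\]
After expansion and angular averaging, the logarithmic terms of the two integrands are
$-Q^2B/35k^6$ and $-2Q^2B/5k^6$. Therefore
\begin{equation}
I_3\to\kappa Q^2/70,\qquad I_4\to\kappa Q^2/5 .
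\label{I34}
\end{equation}
The one- and two-loop terms of $\Pi$ \cite{Grozin} and $F$ \cite{FF} are known for
all $D$. With $B=B(Q)$, and $d=4$ in the two-loop terms, they read
\begin{align}
\Pi_1&=-\frac{d(D-2)}{2(D-1)}N_fe^2B,\qquad F_1=\frac{D^2-7D+16}{D-4}\,e^2B,
\label{PiF1}\\
\Pi_2&=\frac{2(D-2)N_fe^4}{(D-1)(D-4)}
\Big[\frac{4(D-3)(D^2-4D+8)}{D-4}I_3-(D^2-7D+16)B^2\Big],\\
F_2&=F_1^2+e^4\big[f_3I_3-(f_4+N_ff_4')I_4-f_6I_6\big].
\end{align}
Here $I_6$ is $Q^4$ times the scalar crossed triangle, and
\begin{align*}
f_3&=\tfrac{27D^2}{8}-\tfrac{1293D}{16}+\tfrac{581}{32}+\tfrac{3955}{32(2D-7)}
-\tfrac{17}{2(D-3)}-\tfrac{476}{D-4}-\tfrac{456}{(D-4)^2}-\tfrac{288}{(D-4)^3},\\
f_4&=\tfrac{7D^2}{8}-\tfrac{983D}{48}+\tfrac{10693}{288}-\tfrac{565}{32(2D-7)}
-\tfrac{20}{9(3D-8)}-\tfrac{28}{D-4}-\tfrac{40}{(D-4)^2},\\
f_4'&=\tfrac{2(D-2)(3D^3-31D^2+110D-128)}{(3D-8)(D-4)(D-1)},\qquad
f_6=\tfrac{D^3-20D^2+104D-176}{8(2D-7)}.
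\end{align*}
At $D=5$ there are no soft or collinear poles, and $B$ and $I_6$ are finite.
The coefficients are $f_3=-\frac{17815}{12}$, $f_4=-\frac{4939}{42}$ and
$f_4'=\frac{33}7$. The coefficient of $I_3$ in $\Pi_2$ is $156N_fe^4$. By (\ref{I34}),
\begin{equation}
a=\frac{78}{35}N_f\,\kappa e^4,\qquad
b=\Big(\frac{647}{280}-\frac{33}{35}N_f\Big)\kappa e^4 .
\label{ab}
\end{equation}

\medskip\noindent{\it Two-photon exchange.}
The 1PI four-fermion graphs of order $e^6$ are two-photon exchange with a one-loop
correction, and three-photon exchange. Triangle loops vanish by Furry's theorem.
All external momenta can be set to zero. A fermion line with $v$ vertices is then $ie^v$
times a string of $\gamma_M$'s and factors $\sla{k}/k^2$. If the graphs for two distinct
lines sum to $X\sum_{|A|=r}\gamma_A\otimes\gamma_A$, they contribute $-XO_r/2$ to
$\calL_\infty$.

Let $ie^2T_{MN}(k)$ be the Compton amplitude at zero fermion momentum. Reversing the
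fermion line permutes its graphs and changes the sign of an odd number of propagators.
So $T$ is odd under reversal of the order of the $\gamma$ matrices, and must be
proportional to the antisymmetrized product of three:
\begin{equation}
T_{MN}=\frac{2\gamma_{MPN}k_P}{k^2}\,\big[1+\tau e^2B(k)\big].
\end{equation}
To find $\tau$, take $k^2=1$ and two different directions $M,N$ orthogonal to $k$.
Let $l$ be the momentum of the virtual photon and $u=l^2$. Terms which cancel $(l+k)^2$
are scaleless, so in numerators $l\cdot k=-(1+u)/2$ and $l_\perp^2=-(1-u)^2/4$.
The integral of $u^{-\nu}/(l+k)^2$ is $B$ times $0$, $1$, $3-D$, $\frac12(D-3)(D-4)$ for
$\nu=0,1,2,3$. Relative to the tree graph one obtains
\[
\begin{array}{lll}
\hbox{graph}&\hbox{integrand}\times(l+k)^2&\hbox{integral}/B\\[3pt]
\hbox{self-energy}&\frac{2-D}{2u}(1-u)&-\frac12(D-2)\\[3pt]
\hbox{each of two vertices}&\frac{2-D}{4u^2}\big[1-u^2+\frac{D-3}{D-1}(1-u)^2\big]
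&\frac12(D-2)(D-3)\\[3pt]
\hbox{box}&\frac{6-D}{u^3}\big[\frac{1-u}2-\frac{(1-u)^2}{D-1}\big]
&\frac14(D-2)(D-5)(6-D).
\end{array}
\]
The sum is $\tau=\frac14(D-2)(D-4)(11-D)$. As a check, $\tau e^2B$ tends to
$-7e^2/16\pi^2$ at $D=4$. This is the sum of the Bjorken sum rule coefficient $-3$ and
the finite axial renormalization $-4$.\cite{Larin}

The two-photon graphs add up to
\begin{equation}
\frac{e^4}2\int_k\frac{T_{MN}\otimes T_{MN}}{k^4(1-\Pi_1)^2}
=\frac{12e^4}{D}\sum_{|A|=3}\gamma_A\otimes\gamma_A
\int_k\frac{1+2\tau e^2B+2\Pi_1+\cdots}{k^6}.
\label{twophoton}
\end{equation}
At $D=5$ we have $2\tau e^2B+2\Pi_1=(9-3N_f)e^2B$, which gives
\begin{equation}
c_3=\tfrac{18}5(3-N_f).
\label{c3}
\end{equation}

\medskip\noindent{\it Three-photon exchange.}
These graphs add up to
\begin{equation}
-\frac{e^6}{6}\int_{k_1}\!\int_{k_2}\frac{W\otimes W}{xyz},\qquad
W=\sum_{(ijl)}X_{ijl},\qquad
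X_{ijl}=\frac{\gamma_{M_i}\!\sla{k}_i\,\gamma_{M_j}\!\sla{k}_l\,\gamma_{M_l}}{k_i^2k_l^2},
\label{threephoton}
\end{equation}
where $(ijl)$ runs over the permutations of $(123)$. $W$ is even under reversal, so it
has parts $W_1$ and $W_5$ of rank one and five only. Let $w_r\kappa$ be the pole of
$\int\!\!\int\tr W_r^2/(4xyz)$. Rotational invariance gives $c_1=w_1/30$ and $c_5=w_5/6$.

Define $R_{ijl}=\frac14(xyz)^2\,\tr X_{123}X_{ijl}$. We list these traces at $D=5$,
together with the poles of $\int\!\!\int R_{ijl}/(xyz)^3$ which follow from (\ref{rule})
and $2k_1\cdot k_2=z-x-y$, etc.:
\[
\begin{array}{llr}
ijl&R_{ijl}&\hbox{pole}/\kappa\\[3pt]
321&125\,xy^2z&125\\
123&y^2\,[30(k_1\cdot k_3)^2-25xz]&-35/2\\
312&5xyz\;k_1\cdot k_2&-5/2\\
213&xy\,[23z\;k_1\cdot k_2+6(k_1\cdot k_3)(k_2\cdot k_3)]&-23/2
\end{array}
\]
The orderings 231 and 132 follow from the last two rows by $k_1\leftrightarrow k_3$.
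Hence $w_1+w_5=6(125-\frac{35}2-5-23)=477$.

The rank-five parts of the six terms in $W$ have a common sign, so that
\[
W_5=\frac{2(x+y+z)}{xyz}\,\gamma_{M_1M_2M_3PQ}\,k_{1P}k_{2Q},\qquad
\tfrac14\tr W_5^2=\frac{6s_1^2(4s_2-s_1^2)}{(xyz)^2},
\]
with $s_1=x+y+z$ and $s_2=xy+yz+zx$. By (\ref{rule}), $s_1^2s_2/(xyz)^3$ gives $12\kappa$
and $s_1^4/(xyz)^3$ gives $27\kappa$. Thus $w_5=126$, $w_1=351$, and
\begin{equation}
c_1=\tfrac{117}{10},\qquad c_5=21 .
\label{c15}
\end{equation}
Individual four-fermion graphs were evaluated in ref.\ \cite{Yamada}. The rank-one parts
of our graphs $X_{123}\otimes X_{123}$ and $X_{123}\otimes X_{213}$ contribute $197/4$ and
$-10$ to $w_1$. These agree in magnitude and relative sign with the first two
double-trace entries of Table I there.

\head{4. Divergence in Abelian gauge theory on $M^4\times S^1$}

We insert (\ref{Linf}) in (\ref{master}). Each factor $E_N$ cancels the photon propagator
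attached to it and becomes $-ieJ_N$. The first two terms of (\ref{Linf}) then act as
$\frac12e^2(a+2b)O_1$. Only their exchange contraction is kept, since the direct one would
come from a one-photon reducible graph. Using (\ref{wick}), (\ref{ab}), (\ref{c3}) and
(\ref{c15}),
\begin{align}
V\big|_{\rm pole}&=\frac{\kappa e^6}2N_fj^2\Big[
\frac34\Big(\frac{12N_f}{35}+\frac{647}{140}\Big)
+\frac{117}{10}\Big(N_f+\frac34\Big)+\frac95(3-N_f)-\frac{21}4\Big]\nonumber\\
&=\frac{\kappa e^6}2N_fj^2\Big[\frac{711}{70}N_f+\frac{6939}{560}\Big].
\label{V5}
\end{align}
Substituting (\ref{oneloop}), we obtain the complete divergence.

\thm{2} In massless QED on $M^4\times S^1$ with any $N_f\ge1$, the first
$\theta$-dependent UV divergence of $V$ occurs at four loops. It is
\begin{equation}
V\big|_{\rm pole}=-\frac{27N_f(632N_f+771)}{35\cdot2^{15}\,\pi^8}\,
\frac{e^6}{L^8\,\ep}\,\Big(\sum_{m\ge1}\frac{\sin m\theta}{m^4}\Big)^2 .
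\label{main}
\end{equation}
\vskip 5pt

No $L$-independent renormalization of $e$ removes this term, since the lower orders
scale with different powers of $L$.

\head{5. Divergence in Abelian gauge theory on $M^4\times T^n$}

\noindent{\it Six dimensions.}
For $n=2$ the one-loop $\calL_\infty$ has the first two terms of (\ref{Linf}) and, by
(\ref{twophoton}), a multiple of $O_3$. The latter drops out because $\eta_3=0$. This is
the cancellation found in ref.\ \cite{HSY}. The first two terms remain. From
(\ref{PiF1}) with $d=8$ and $B\to-Q^2/(384\pi^3\ep)$,
\begin{equation}
a+2b=\frac{(8N_f-25)e^2}{960\pi^3\ep},\qquad
V\big|_{\rm pole}=\frac{e^2}4(a+2b)N_fj^2
=\frac{N_f(8N_f-25)e^4}{3840\pi^3\ep}\,j^2 .
\label{V6}
\end{equation}
This is nonzero for every integer $N_f\ge1$.

\medskip\noindent{\it Higher even dimensions.}
Let $n=2h$ with $h\ge2$. We use two familiar ideas: two-body contributions to a free
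energy are forward amplitudes,\cite{DMB} and the logarithms of amplitudes are fixed by
unitarity.\cite{unitarity}

The operators in $\calL_\infty$ with two or three fields vanish on shell. The field
equations therefore turn them into operators with at least four fields. For $h\ge2$ the
omission of reducible graphs does not affect this step. It would leave a term
$\langle X_M\rangle\langle J_M\rangle$, where $X_M$ is a bilinear with $2h-2$ derivatives,
and no vector can be formed from the traceless $t^{(2h-1)}$.

Only four-field operators then contribute to (\ref{master}). Their legs are closed by
winding propagators, which solve the free field equations. By dimensional analysis,
\begin{equation}
V\big|_{\rm pole}=\frac{e^4}\ep\big[C\,t^{(h)}(\theta)\cdot t^{(h)}(\theta)
+C'\,t^{(h)}(\theta)\cdot t^{(h)}(0)\big].
\end{equation}
The second term comes from operators with two photons. By (\ref{logtest}) it suffices to
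show $C\ne0$.

Closing two fermion legs with (\ref{winding}) assigns them equal null momenta $p$ and
inserts the spin sum $\sla{p}$. Hence $C$ is a nonzero multiple of the residue of the
one-loop forward fermion-fermion amplitude, summed over spins and flavors.
For $D\ge8$ this amplitude is infrared finite. It has the form
$A_+(-s)^{h-\ep}+A_-s^{h-\ep}$. By the optical theorem and crossing, the residues of
$A_+$ and $A_-$ are the same nonzero multiple of $\sigma_{ff}$ and $\sigma_{f\bar f}$.
These are the tree-level total cross sections, summed over spins and over the target
flavor. Therefore
\begin{equation}
C\propto\sigma_{f\bar f}+(-1)^h\sigma_{ff}.
\end{equation}
With momentum transfer $-\xi s$, two-body phase space has the weight
$(\xi\bar\xi)^h d\xi$, where $\bar\xi=1-\xi$. Both cross sections converge for $h\ge2$.
For even $h$ their positivity proves $C\ne0$.

For odd $h$ the squares of the photon exchange graphs cancel in the difference.
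The remaining squared amplitudes are the standard $D$-dimensional ones.\cite{ES}
In units of $e^4$, with a factor $\frac12$ for identical final particles, they are
\[
\begin{array}{ll}
f\bar f\to f'\bar f'\hbox{, annihilation graph squared}
&\frac12N_fd^2\,[\xi^2+\bar\xi^2+h]\\[2pt]
f\bar f\to f\bar f\hbox{, interference}&-4d(h+1)\,[\bar\xi^2/\xi+h]\\[2pt]
f\bar f\to\gamma\gamma&d(h+1)\,[(h+1)(\xi/\bar\xi+\bar\xi/\xi)+2h]\\[2pt]
ff\to ff\hbox{, interference}&2d(h+1)\,[1/(\xi\bar\xi)-h].
\end{array}
\]
The phase space averages of $\xi$, $\xi\bar\xi$ and $1/\xi$ are $\frac12$,
$\frac{h+1}{4h+6}$ and $\frac{2h+1}h$. Adding the first three lines and subtracting
the fourth,
\begin{equation}
\sigma_{f\bar f}-\sigma_{ff}\ \propto\ \frac{N_fd(h+1)}{2h+3}+2h-6-\frac6h,
\qquad d=2^{h+2}.
\label{diff}
\end{equation}
For $h=3$ this is $\frac{128}9N_f-2>0$. For $h\ge5$ it is positive because
$2h-6-6/h>0$. At $h=1$ it equals $\frac25(8N_f-25)$, which independently reproduces the
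factor in (\ref{V6}).

\medskip\noindent{\it Odd dimensions.}
Let $n$ be odd and $K=n+4$. At order $e^{2K}$, that is at $n+5$ loops, $V$ is a polynomial
in $N_f$ without constant term. Its highest term $N_f^K$ is the ring of $K$ one-loop
polarization tensors, a nonzero multiple of the sum-integral of
$\tr(\Pi_{MN}/p^2)^K$.

Split $\Pi_{MN}=\Pi^0_{MN}+\Pi^w_{MN}$, where $\Pi^0$ is the result in ${\bf R}^D$. Both parts are
transverse. By (\ref{PiF1}), $\Pi^0/p^2$ is a finite nonzero multiple of $|p|^{D-4}P_T$,
with $P_T$ the transverse projector. The large-$p$ expansion of $\Pi^w$ comes from
terms with one propagator replaced by its winding part. It is obtained by expanding
\[
\frac{\tr[\gamma_M\!\sla{q}\,\gamma_N(\sla{q}\,+\sla{p})]}{p^2+2p\cdot q}+(p\to-p)
\]
in the null vector $q$ and replacing $q^r$ by $(-i)^rt^{(r)}$. This gives
\begin{equation}
\frac{\Pi^w}{p^2}\sim\sum_{r=2,4,\dots}\frac{Y_r(\hat p)}{|p|^{r+2}},\qquad
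Y_2\propto P_T\,t^{(2)}P_T+(\hat p\cdot t^{(2)}\hat p)\,P_T ,
\end{equation}
where $Y_r$ is linear in $t^{(r)}$.

Poles come from the terms of degree $-(n+4)$ in $p$. A term with $v$ factors of $\Pi^0$
and $K-v$ factors $Y_{r_i}$ has this degree when
\[
(v+1)n+4=\sum_i(r_i+2)\ge4(n+4-v).
\]
This requires $v\ge3$, and $v=3$ forces all $r_i=2$. The residue is thus a polynomial of
degree $n+1$ in the $t^{(r)}$, and its highest part is a nonzero multiple of
$\int d\Omega\ \tr Y_2^{\,n+1}$.

Now replace $t^{(2)}$ by $-P^{(2)}$. Then $Y_2$ is real and symmetric. It is not identically
zero, since $\tr Y_2\propto(D-2)\,\hat p\cdot P^{(2)}\hat p$. As $n+1$ is even, the
integral is positive. By (\ref{logtest}) the residue of the $N_f^K$ term takes different
values at some two points $\theta$. The difference of the full simple-pole residues at
these points is a polynomial of degree $n+4$ in $N_f$ which vanishes at $N_f=0$. It has at
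most $n+3$ other zeros. This completes the proof of the following.

\thm{3} Consider massless QED on $M^4\times T^n$. For every even $n\ge2$ and every
$N_f\ge1$, the first $\theta$-dependent UV divergence of $V$ occurs at three loops.
For odd $n\ge3$ it occurs between four and $n+5$ loops, with the possible exception of at
most $n+3$ values of $N_f$.
\vskip 5pt

\head{6. Divergence in non-Abelian gauge theory}

In non-Abelian theory the 1PI four-fermion graphs alone depend on the gauge. We isolate
a part which is gauge independent and cannot be canceled. Take $SU(N)$ with $N\ge3$ and
coupling $g$ on $M^4\times S^1$. Include two massless fundamental fermions with boundary
phases $\beta_1,\beta_2$. For a Wilson line $U={\rm diag}(e^{i\theta_i})$, the current of
color $i$ and flavor $f$ is $j^f_i=j(\theta_i+\beta_f)$.

A two-loop graph in (\ref{master}) depends on both $\beta_1$ and $\beta_2$ only if it has
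two fermion loops. It is then the direct contraction of a product of two vector currents.
These are color singlets or adjoints, so the part of the pole involving both phases is
\begin{equation}
\kappa g^6\Big[\Big(c-\frac{c'}N\Big)\sum_{i,l}j^1_ij^2_l+c'\sum_ij^1_ij^2_i\Big].
\label{cross}
\end{equation}
We shall not need the adjoint coefficient $c'$. The singlet coefficient $c$ is found by
taking $N^{-1}$ times the color trace on each fermion line.

Consider the gluons which leave a given line, not counting those with both ends on it.
If there is one, the trace vanishes. If there are two, the trace is a multiple of
$\delta^{ab}$ and is unchanged when the line is reversed. The rank-one part of the Dirac
string changes sign under this reversal, so these graphs cancel. At order $g^6$ only
three-gluon exchange is left. Its rank-one part is even under reversal, so each color trace
can be replaced by $d^{abc}/4$. The integral is then (\ref{threephoton}), and
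\begin{equation}
c=c_1\,\frac{d^{abc}d^{abc}}{16N^2}=\frac{117}{160}\,\frac{(N^2-1)(N^2-4)}{N^3}\ne0 .
\end{equation}
The Ward identity makes $W$ transverse, so $c$ does not depend on the gauge parameter.

For $m,m'\ne0$, the Fourier coefficient of $e^{i(m\beta_1+m'\beta_2)}$ in the full pole
comes from (\ref{cross}) alone. It is a nonzero multiple of
\[
(c-c'/N)\,\tr U^m\,\tr U^{m'}+c'\,\tr U^{m+m'} .
\]
Suppose this were independent of $U$. The choice $(m,m')=(1,-1)$ gives $c=c'/N$, and
$(1,1)$ then gives $c'=0$. This contradicts $c\ne0$. By continuity in the phases we conclude
the following.

\thm{4} In $SU(N)$ theory ($N\ge3$) on $M^4\times S^1$ with two massless fundamental
fermions, in any covariant background gauge, the four-loop potential has a
$\theta$-dependent UV divergence for a nonempty open set of boundary phases.
\vskip 5pt

\head{7. Higgs boson mass}

We return to QED on $M^4\times S^1$. The pole (\ref{main}) is proportional to $(V_1')^2$.
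It could be absorbed by an $L$-dependent redefinition
$\theta\to\theta+{\rm const}\cdot V_1'$, which changes the kinetic term. We therefore
examine the physical mass, which is unchanged by such redefinitions.

The vacuum is at $\theta=\pi$, and to lowest order the mass is \cite{HMTY}
\begin{equation}
m_0^2=e^2L^2V_1''(\pi)=\frac{9\zeta(3)N_fe^2}{4\pi^2L^3}.
\end{equation}
Let $\phi$ be the fluctuation of the zero mode of $A_y$, and $\Gamma(p^2)$ its 1PI
two-point function. The physical mass solves $\Gamma(-m_H^2)=0$, so $p^2$ counts as
order $e^2$. In the background $\phi$ we have $E_y=-p^2\phi$ and, to lowest order,
$\langle J_y\rangle=im_0^2\phi/e$. The first poles of $\Gamma$ are then of order $e^8$.
They come from $\calL_\infty$ inserted in graphs with zero, one and two loops:
\begin{equation}
\Gamma\big|_{\rm pole}=-a\,p^4+2b\,m_0^2\,p^2+e^2L^2\,V''(\pi)\big|_{\rm pole}.
\label{Gamma}
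\end{equation}
By (\ref{V5}) and $N_fj=iLV_1'$, the last term is
$-\kappa e^4m_0^4\big(\frac{711}{70}+\frac{6939}{560N_f}\big)$. The pole of $m_H^2$ is
(\ref{Gamma}) at $p^2=-m_0^2$, where the first two terms give $-(a+2b)m_0^4$.
Inserting (\ref{ab}) gives the result.

\thm{5} In massless QED on $M^4\times S^1$ the physical Higgs mass squared is UV finite
through order $e^6$. For every $N_f\ge1$ it diverges at order $e^8$:
\begin{equation}
m_H^2\big|_{\rm pole}=-\frac{192N_f^2+8276N_f+6939}{560N_f}\;
\frac{e^4m_0^4}{3072\pi^4\ep}.
\label{mass}
\end{equation}
\vskip 5pt

The leading term at large $N_f$ comes entirely from the self-energy and vertex
counterterms. The same steps apply on $M^4\times T^2$ at $\theta=(\pi,\pi)$.
There (\ref{V6}) gives
\begin{equation}
m_H^2\big|_{\rm pole}=-\frac{(8N_f-25)(2N_f+1)}{N_f}\,\frac{e^2m_0^4}{1920\pi^3\ep},
\end{equation}
with $m_0$ the one-loop mass on $T^2$.

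These poles are canceled by bulk operators of dimension six, whose finite coefficients are
new parameters. No Higgs mass counterterm appears, and the sensitivity to short distances
is weak. If the new coefficients are specified at a scale $\Lambda$, the leading logarithm
in five dimensions follows from (\ref{mass}) by $1/4\ep\to\ln\Lambda L$. With
$\alpha=e^2/4\pi L$,
\begin{equation}
\frac{\delta m_H^2}{m_H^2}=-\frac{3\zeta(3)}{8960}\,(192N_f^2+8276N_f+6939)
\Big(\frac\alpha\pi\Big)^3\ln\Lambda L .
\end{equation}
For one flavor this is about $-6.2\,(\alpha/\pi)^3\ln\Lambda L$.

Some cases remain open. For odd $n\ge3$ we have not computed the four-loop coefficient, so
neither the exact order of the first divergence nor the exceptional values of $N_f$ are
determined. In non-Abelian theory we have evaluated only the singlet part of the residue.
The orbifold and the Randall-Sundrum spacetime, where counterterms also appear on the
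boundaries, are not covered by our theorems.

\end{document}
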